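# Polynomiality for root stacks without degeneration or localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tseng and You proved that the Gromov–Witten classes of the $r$-th root stack of a smooth Deligne–Mumford pair are polynomial in $r$, with the relative class as constant term. We give a proof, in every genus and for contact orders of either sign, that uses no degeneration formula, no virtual localization and no Ehrhart theory. Its geometric part is one blow-up of a vector bundle and a dimension count.

## 1. Introduction

We work over $\mathbb C$ with rational Chow groups. Let $X$ be a smooth proper Deligne–Mumford stack with projective coarse space, $D\subset X$ a smooth divisor, and $X_r$ the $r$-th root stack along $D$. Fix a genus $g$, a curve class $\beta$, and contact orders $k_1,\dots,k_n\in\mathbb Q$ with $\sum k_j=D\cdot\beta$. Interior markings have $k_j=0$. Let $m_-$ be the number of negative $k_j$.

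Let $\overline{\mathcal M}(X_r)$ be the stack of twisted stable maps [AGV] for which $\mathcal O(D/r)$ has age $k_j/r \bmod 1$ at the marking $p_j$. Let $S\subset\overline{\mathcal M}(X)$ be the closed substack where every $p_j$ with $k_j\ne0$ maps to $D$. For $r>\max|k_j|$ there is a forgetful map $\tau:\overline{\mathcal M}(X_r)\to S$.

**Theorem 1** (Tseng–You). *For all large $r$, the class*
$$r^{m_-}\,\tau_*[\overline{\mathcal M}(X_r)]^{\rm vir}\in A_*(S)$$
*is a polynomial in $r$ of degree at most $\max(0,2g-1)$. In particular it is constant if $g=0$. If $m_-=0$, its constant term is the pushforward of the virtual class of the space $\overline{\mathcal M}(X/D)$ of relative stable maps.*

This is Theorem 1 of [TY3], in the cycle-level form of its §2.1. Prescribing twisted sectors of $X$ only restricts to an open and closed part of $S$. We do not need their assumption that $r$ is prime to the stabilizer orders, and we include the degree bound that they leave to the reader. Their corollary on multi-root stacks is proved in §3.

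**Previous proofs.** For varieties, the genus zero comparison is due to Abramovich–Cadman–Wise [ACW]. Higher genus and the degree bound are due to Tseng–You [TY1, TY2], and negative contact orders to Fan–Wu–You [FWY]. Stacks are treated in [TY3]; see also [CDW]. The known proof in arbitrary genus uses:

1. the orbifold degeneration formula;
2. relative virtual localization on a $\mathbb P^1$-bundle, with rubber moduli spaces;
3. Grothendieck–Riemann–Roch;
4. Pixton's theorem on weightings of graphs, proved with Ehrhart theory [JPPZ, Appendix A];
5. for negative contact orders, a refined polynomiality statement, obtained by repeating the argument in families and localizing again.

Crumplin [Cr, Question 1.2] asked for an explanation without degeneration, and gave one in genus one for large and divisible $r$. Wang [Wa] used it to study negative contact orders in genus one. That method needs the universal moduli space to have the expected dimension, which fails for $g\ge2$.

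**What is new.** We keep only item 3. Proposition 5 replaces items 1 and 2 by classical intersection theory. Item 4 gets a short inductive proof (Lemma 6). Item 5 becomes the projection formula.

The idea is as follows. A lift of a map to $X_r$ is an $r$-th root of a line bundle with a section. The virtual class of the space of sections is a main component plus corrections, on which the section vanishes along a subcurve $C_+$. Suppose $C_+$ has $\nu$ connected components, and put $\kappa=-\chi(\mathcal O_{C_+})$. The correction is a Chern class of degree $\kappa$, which costs at most $r^{-2\kappa}$. There are $r^{2\kappa+\nu}$ roots on $C_+$, counted with automorphisms. So the correction is divisible by $r^\nu$.

**Borrowed ideas.** The universal target and the use of small degrees come from [ACW]. Bipartite loci appear in [FWY, Cr]. Treating a negative contact as the vanishing of a section comes from [BNR, Wa]. The count of powers of $r$ in Proposition 7 follows [JPPZ]. Altering the base to obtain sections, as in §6, is a device from [BHPSS].

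## 2. The universal statement

A *curve* is a balanced twisted prestable curve, with stack structure only at its nodes unless markings are mentioned. In a family $\pi:C\to B$, a node of index $\ell$ has a chart $[\{xy=z\}/\mu_\ell]$. We give $x$ vanishing order $1/\ell$. Then the degree of a line bundle is the sum of the orders of a rational section, and the two orders at a node have integer sum.

Our bases $B$ are of finite type and pure dimension. They are quotients of Deligne–Mumford stacks by linear groups, as moduli of polarized curves are. So the intersection theory of [Fu] applies, through the approximations of [EG].

Let $(C,L)$ be a family over $B$ of connected genus $g$ curves with a line bundle of degree $0$. Call it *versal* if $B$ is smooth over the smooth stack of all such pairs. Put $d=\dim B+1-g$. Let $\|L\|$ be the maximum over all fibres of $\sum_{C'}|\deg L|_{C'}|$, where $C'$ runs over the irreducible components.

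**Sections.** Let $V(L)\to B$ be the space of sections $s\in H^0(C,L)$. If $\mathbf R\pi_*L=[E\to F]$, then $V(L)$ is the zero locus in $E$ of a section $\sigma$ of $F$. Its virtual class is the localized Euler class $\sigma^![E]\in A_d(V(L))$. We use three loci in $V(L)$:

- $W(L)$, where $s$ has no isolated zero at a smooth point. It is closed, since such zeros persist under deformation.
- $Z^\circ(L)$, the open locus where $s$ vanishes nowhere. For a versal family it is smooth of dimension $d$.
- $Z(L)$, the closure of $Z^\circ(L)$.

**Roots.** An *$r$-th root* of $(C,L)$ consists of a curve $\tilde C\to C$, which multiplies the index of each node $e$ by some $\rho_e$, and a line bundle $M$ on $\tilde C$ with an isomorphism $M^r\cong L$. The relative stabilizers $\mu_{\rho_e}$ must act faithfully on $M$. Thus the ages of $M$ determine $\tilde C$, which has $\prod\rho_e$ automorphisms over $C$.

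Roots are twisted stable maps to the gerbe of $r$-th roots of $L$. So they form a proper quasi-finite stack $\epsilon:B_r\to B$ [AV]. If $(C,L)$ is versal, so is $(\tilde C,M)$. Hence $\epsilon$ is flat for versal families, and by base change for all families.

The map $V(M)\to V(L)$, $t\mapsto t^r$, is proper: over $B_r$ it is a homogeneous map of cones that sends only $0$ to $0$. It is an isomorphism over $Z^\circ(L)$. If $r>\|L\|$, then $M$ has degree less than $1$ on every component, so the image lies in $W(L)$. Let
$$\Theta_r\in A_d(W(L))$$
be the pushforward of $[V(M)]^{\rm vir}$.

**Theorem 2.** *Let $(C,L)$ be versal. Suppose $C$ has a relative effective Cartier divisor $H$ that contains a smooth point of every component of every fibre. Then for $r>r_0$ the class $\Theta_r$ is a polynomial in $r$ of degree at most $\max(0,2g-1)$, with constant term $[Z(L)]$. The bound $r_0$ depends only on $g$, $\deg H$ and $\|L\|$.*

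## 3. Theorem 2 implies Theorem 1

**The virtual classes.** We recall their standard description through the universal target [ACW, §2.3; AMW]. The divisor $D$ defines a smooth map $X\to\mathcal A=[\mathbb A^1/\mathbb G_m]$. Both $X_r$ and the expansions of $(X,D)$ are pulled back from $\mathcal A$.

Let $\mathfrak M$ be the stack of all maps from marked twisted curves to $\mathcal A$ with our discrete data. Let $\mathfrak M_r$ and $\mathfrak M_{\rm rel}$ parametrize their lifts to the root stack and to expansions, representable and stable over the given curve. Their base changes along $\phi:\overline{\mathcal M}(X)\to\mathfrak M$ are $\overline{\mathcal M}(X_r)$ and $\overline{\mathcal M}(X/D)$, and
$$[\overline{\mathcal M}(X_r)]^{\rm vir}=\phi^![\mathfrak M_r]^{\rm vir},\qquad[\overline{\mathcal M}(X/D)]^{\rm vir}=\phi^![\mathfrak M_{\rm rel}].\tag{1}$$
Here $\phi^!$ is the virtual pullback defined by $\mathbf R\pi_*f^*T_X(-\log D)$; it commutes with proper pushforward. Equation (1) is functoriality [Ma, Theorem 4.8] for the tangent triangle of $X\to\mathcal A$ and its base changes. Neither the genus nor the stack structure of $X$ plays a role in it. Maps from smooth curves to the unexpanded target are dense in $\mathfrak M_{\rm rel}$ [ACW, §4.1].

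The map $\mathfrak M_{\rm rel}\to\mathfrak M$ is proper, because its base change along $\phi$ is proper for every pair [AF], and the smooth loci of these maps $\phi$ cover $\mathfrak M$. To see the latter, write a given line bundle as $H_1\otimes H_2^{-1}$ with the $H_i$ ample and faithful on stabilizers. High powers $H_i^e$ map the curve to a product of two stacks $\mathbb P(e,\dots,e)$. Take for the pair $\mathbb P(\mathcal O(1,-1)\oplus\mathcal O)$ with its zero section.

**A divisor $H$.** Let $Q$ be the coarse space of the universal curve for stable maps to the coarse space of $X$. It is projective, and each of our curves maps finitely to it. On a given component, forms of degree $e$ span a space of dimension greater than $e$. Only finitely many lines in that space consist of sections vanishing only at nodes. So for $e>\dim Q$, a general hypersurface of degree $e$ cuts out a divisor $H$ as in Theorem 2.

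**The markings.** Fix the indices of the markings, and let $C$ be the source curve with its stack structure there removed. Then $L=f^*\mathcal O(D)(-\sum k_jp_j)$ is a line bundle of degree $0$ on $C$. Let $B$ be a finite type open substack of the stack of tuples $(C,p_j,L,H)$ that contains the image of $\overline{\mathcal M}(X)$ and has the same $\|L\|$. It is versal. Recording $H$ is a smooth base change, so (1) persists once $\phi^!$ is composed with the Gysin map of the section defined by $H$.

Over $B$, for $r>\max|k_j|$, we have
$$\mathfrak M=V\Big(L\big(\textstyle\sum\lfloor k_j\rfloor p_j\big)\Big),\qquad \mathfrak M_r=V\Big(M\big(\textstyle\sum\lfloor k_j/r\rfloor p_j\big)\Big)=V\Big(M\big(-\textstyle\sum_{k_j<0}p_j\big)\Big).$$
So $[\mathfrak M_r]^{\rm vir}$ is the intersection of $[V(M)]^{\rm vir}$ with the pseudo-divisors $\{t(p_j)=0\}$ for $k_j<0$. The pullback of $\{s(p_j)=0\}$ is $r\{t(p_j)=0\}$.

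On $W(L)$, the equation $s(p_j)=0$ forces $s$ to vanish on the whole component through $p_j$. Hence the reduced locus in $W(L)$ defined by these equations is a closed substack of $\mathfrak M$. Its preimage under $\phi$ is supported in $S$. The projection formula now gives
$$r^{m_-}\tau_*[\overline{\mathcal M}(X_r)]^{\rm vir}=\phi^!\Big(\prod_{k_j<0}\{s(p_j)=0\}\cdot\Theta_r\Big).$$
Only $\Theta_r$ depends on $r$ on the right, so polynomiality and the degree bound follow. If $m_-=0$, the density statement above shows that $[\mathfrak M_{\rm rel}]$ pushes forward to $[Z(L)]$. By (1), the constant term is the relative class. ∎

**Corollary 3.** *Let $D_1+\dots+D_q$ be a simple normal crossing divisor in $X$, with $m_i$ negative contact orders along $D_i$. Multiply the pushed-forward virtual class of the multi-root stack by $\prod r_i^{m_i}$. When all $r_i$ are large, the result is a polynomial in $(r_1,\dots,r_q)$. It is constant in genus zero.*

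*Proof.* Apply Theorem 1 to $D_i$ on the stack obtained by rooting the other divisors. The numbers $\deg H$ and $\|L\|$ can be bounded independently of the other $r_j$, so the threshold is uniform. A function on $\{r_1,\dots,r_q>r_0\}$ that is polynomial of bounded degree in each variable is a polynomial, by Lagrange interpolation. ∎

## 4. The virtual class of a space of sections

All families in this section are versal. For a decomposition $C=C_0\cup C_+$ into subcurves with no common component, put $\kappa=-\chi(\mathcal O_{C_+})$.

**Lemma 4.**

(a) *Consider a point of $B$, a decomposition $C=C_0\cup C_+$, and a trivialization of $L$ on $C_0\cap C^{\rm sm}$. Such data are parametrized by countably many smooth stacks, each of dimension $d+\kappa$.*

(b) *A class in $A_d(W(L))$ supported on points where $L|_{C^{\rm sm}}$ is trivial is determined by its restriction to $Z^\circ(L)$.*

*Proof.* (a) Fix the discrete data along $C_0$, including the orders of the trivialization at the nodes. We may count on the stack of all $(C,L)$, where $d=3g-3$. Each node lying on $C_0$ removes one modulus of the curve and adds one gluing parameter for $L$. On the normalization of $C_0$, the bundle with its trivialization is unique up to unique isomorphism. The Picard stack of $C_+$ has dimension $\kappa$.

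(b) Use (a) with $C_+=\emptyset$. At a point of the support, $s$ is obtained from a trivialization by replacing it with zero on some components. Rescaling the trivialization on such a component does not change $s$. So the points where $s$ vanishes on a component form a locus of dimension less than $d$. At the other points $s$ has no zeros, since $\deg L=0$. ∎

Now suppose that $C^{\rm sm}\to B$ has sections $a_1,\dots,a_N$, not necessarily disjoint, which meet every component of every fibre.

Call a point of $V(L)$ *bipartite* if $C=C_0\cup C_+$ with the following properties.

- Both subcurves are smooth, possibly disconnected, and $C_+\neq\emptyset$.
- The section $s$ is zero on $C_+$. On $C_0$ it vanishes only at the nodes $q$, with orders $k_q>0$.
- The bundle $L_+=L|_{C_+}(\sum k_qq)$ has degree $0$ on each connected component of $C_+$.

The bundle $L_+$ has age $0$ at each $q$, so we forget the stack structure of $C_+$ there.

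The *type* $\Gamma$ records the dual graph, the indices $\ell_q$, the orders $k_q$ and the set $T=\{i:a_i\in C_+\}$. Finitely many types occur. By Lemma 4(a), the points of type $\Gamma$ form a smooth locus $Z^\circ_\Gamma(L)$ of dimension $d+\kappa$. Embed it by $[1:(s(a_i)^{-1})_{i\notin T}]$ in
$$P_T=V(L)\times_B\mathbb P\Big(\mathcal O\oplus\bigoplus_{i\notin T}a_i^*L^{-1}\Big).$$
Let $Z_\Gamma(L)$ be the normalization of its closure. The pair $(C_+,L_+)$ extends over $Z_\Gamma(L)$, since the nodes $q$ persist. Put $\psi=c_1(\mathcal O(1))$ and $m_\Gamma=\prod_q\ell_qk_q$. We omit pushforwards to $V(L)$ from the notation.

**Proposition 5.** *Let $(C,M)$ be a versal family with such sections and with $\|M\|<1$. Then*
$$[V(M)]^{\rm vir}=[Z(M)]+\sum_\Gamma m_\Gamma\sum_{i=0}^{\kappa}(-\psi)^{\kappa-i}c_i(-\mathbf R\pi_*M_+)\cap[Z_\Gamma(M)].$$

We use the residual intersection formula [Fu, Example 14.1.4]. Let $\Delta$ be an effective Cartier divisor. If a section $\sigma$ of a rank $f$ bundle $G$ comes from a section $\sigma'$ of $G(-\Delta)$, then for every cycle $\xi$,
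$$\sigma^!\xi=\sigma'^!\xi+\Big\{\frac{c(G)}{1+\Delta}\Big\}_{f-1}\cap(\Delta\cdot\xi).\tag{2}$$

*Proof.* Take $\lambda\gg0$, and put $A=\lambda\sum a_i$ and $A_T=\lambda\sum_{i\in T}a_i$. Let $E$ be the total space of the vector bundle $\pi_*M(A)$, with tautological section $t$. Then $V(M)$ is the zero locus of the polar part $\sigma=t|_A$. Let $F_T=\pi_*(M(A_T)|_{A_T})$, of rank $f_T$.

**Step 1: the blow-up.** Let $I_T\subset\mathcal O_E$ be generated by all Taylor coefficients of $t$ along the $a_i$ with $i\in T$. It is the ideal of a section of a bundle $J_T$ of jets of high order. Let $\tilde E$ be the blow-up of $\prod_{T\ne\emptyset}I_T$.

On $\tilde E$, the ideal $I_{\{i\}}$ defines a Cartier divisor $\alpha_i$, whose equation divides $t$ near $a_i$. Since $I_{\{i\}}+I_{\{j\}}$ becomes invertible, the $\alpha_i$ are locally totally ordered. So for $T\neq\emptyset$ we can define Cartier divisors
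$$\alpha_T=\min_{i\in T}\alpha_i,\qquad\psi_T=\max\big(0,\ \alpha_i\ (i\notin T)\big),\qquad\Delta_T=\max(0,\alpha_T-\psi_T).$$
Locally the nonzero $\Delta_T$ are the gaps between consecutive values among $0,\alpha_1,\dots,\alpha_N$. Hence $\alpha_i=\sum_{T\ni i}\Delta_T$.

Through a given point of $\tilde E$, choose an arc with parameter $u$ on which the generic curve is smooth and $t\neq0$. Let $v_i$ be the order of $\alpha_i$ on the arc. It is the order of $t$ along the component $C_i\ni a_i$ of the special fibre. So $t/u^{v_i}$ restricts to a nonzero rational section $t_i$ of $M$ on $C_i$. At a node joining $C_i$ to $C_j$,
$$\operatorname{ord}t_i+\operatorname{ord}t_j\in\mathbb Z_{\ge0},\qquad\text{and}\quad\operatorname{ord}t_i>0\ \text{ if }v_j>v_i.\tag{3}$$
Indeed, take a chart $xy=u^\eta$ with $C_j=\{x=0\}$. The function $(t/u^{v_i})^\eta/x^{v_j-v_i}$ has no polar divisor, so it is regular. Thus $\eta\ell\operatorname{ord}t_i\ge v_j-v_i$. This and the symmetric inequality give (3).

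At a point of $\Delta_T$ we have $v_j>v_i$ for $j\in T$ and $i\notin T$. So $C=C_0\cup C_+$, where $C_+$ is the union of the $C_j$ with $j\in T$, and $C_0$ contains the other sections. In particular, $A_T$ and $A_{T^c}$ are disjoint near $\Delta_T$.

**Step 2: removing the divisors.** Run through the nonempty sets $T$ in order of decreasing size. At step $T$, divide the current section, initially $t|_A$, by the equation of $\Delta_T$ on $A_T$. Leave it unchanged on $A_{T^c}$.

Restriction to $A_{T^c}$ gives a quotient of the current vector bundle, with a section $\sigma_T$. Step $T$ preserves these and replaces the kernel $G$ by $G(-\Delta_T)$. Near $\Delta_T$, the earlier steps have divided by $\alpha_i$ at $a_i$ for $i\notin T$, and by $\psi_T$ on $A_T$. So $G=F_T(-\psi_T)$ there.

Put $\zeta_T=\sigma_T^![\Delta_T]$. Put $\zeta_\emptyset=\sigma_\emptyset^![\tilde E]$, where $\sigma_\emptyset$ is the final section. Applying (2) on the zero locus of $\sigma_T$ at each step gives
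$$[V(M)]^{\rm vir}=\zeta_\emptyset+\sum_{T\ne\emptyset}\Big\{\frac{c(F_T(-\psi_T))}{1+\Delta_T}\Big\}_{f_T-1}\cap\zeta_T.\tag{4}$$
For $T\neq\emptyset$, the class $\zeta_T$ has dimension $d+f_T-1$.

**Step 3: the supports.** The class $\zeta_T$ lives on $Y_T=\{\sigma_T=0\}\subset\Delta_T$, where $\Delta_\emptyset=\tilde E$. At a point of $Y_T$, the $t_i$ with $i\notin T$ have no poles at smooth points.

By (3), $\deg M|_{C_0}$ is therefore a sum of two kinds of terms. Smooth points and nodes of $C_0$ contribute nonnegative integers. The points $q\in C_0\cap C_+$ contribute orders $k_q>0$. But $\deg M|_{C_0}\le\|M\|/2<1/2$. So the integers vanish, $\sum k_q<1/2$, and *the $t_i$ trivialize $M$ on $C_0\cap C^{\rm sm}$*. The degree of $M_+=M|_{C_+}(\sum k_qq)$ on a connected component of $C_+$ is an integer of absolute value at most $\|M\|$, so it is zero.

For $T=\emptyset$, Lemma 4(b) now shows that $\zeta_\emptyset$ pushes forward to $[Z(M)]$.

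Let $T\ne\emptyset$. On $Y_T$, the value of $t/\alpha_i$ at $a_i$ is invertible for $i\notin T$. So $[1:(t(a_i)^{-1})]$, with denominators cleared, and the jets of $t$ define a proper map
$$Y_T\to P_T\times_B\mathbb P(J_T).$$
The two bundles $\mathcal O(1)$ pull back to $\mathcal O(\psi_T)$ and $\mathcal O(-\alpha_T)$. Hence the Chern class in (4) is a pullback, and it suffices to push $\zeta_T$ forward.

The image of a point in $P_T$ is determined by its image in $B$, the trivialization $(t_i)_{i\notin T}$, and discrete data. By Lemma 4(a), it moves in dimension at most $d+\kappa$. The dimension is smaller in each of these cases:

- Some $v_i$ with $i\notin T$ is positive. Then rescaling all such $t_i$ by a common factor does not move the point.
- All these $v_i$ vanish and $C_0$ is singular. Then $t$ is nonzero at a node of $C_0$, which fixes a gluing parameter.
- $C_+$ is singular.

What remains is the union of the $Z_\Gamma^\circ(M)$ with the given $T$.

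The image in $\mathbb P(J_T)$ is the jet of $(t/u^{v})|_{C_+}$, where $v=\min_{i\in T}v_i$. By (3), this section lies in $E_\Gamma=H^0(C_+,M_+(A_T))$, which has dimension $f_T-\kappa$. Now
$$(d+\kappa)+(f_T-\kappa-1)=\dim\zeta_T.$$
So $\zeta_T$ pushes forward to a combination of the components of the bundles $\mathbb P(E_\Gamma)$ over the $Z_\Gamma(M)$.

**Step 4: the coefficients.** Work near a point of $Z^\circ_\Gamma(M)$. There $\alpha_i=0$ for $i\notin T$, so $[\Delta_T]$ pushes forward to the exceptional divisor of the blow-up of $I_T$.

At a node $q$ with chart $xy=z_q$ and index $\ell$, put $\theta=\ell k_q<\ell/2$. In formal power series,
$$t=x^{\theta}h_1(x^\ell)+y^{\ell-\theta}h_2(y^\ell),\qquad h_1(0)\text{ a unit}.$$
On the branch $y\ne0$, substitute $x=z_q/y$. The coefficient of $y^{-\theta}$ is $h_1(0)z_q^\theta$, so $z_q^\theta\in I_T$.

Modulo these powers of the $z_q$, the first summand vanishes where $y\neq0$ and the second where $x\ne0$. So over the locus in $B$ that they define, $E=E_0\oplus E_+$, the sections supported on $C_0$ and on $C_+$. The zero scheme of $I_T$ is $E_0$.

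The $z_q$ are part of a coordinate system on $B$. Hence $E_0$ is a local complete intersection of multiplicity $\prod\ell_qk_q=m_\Gamma$, and the exceptional divisor is a projective bundle over it. On $(E_0)_{\rm red}$, the section $\sigma_T$ cuts out the sections of $M|_{C_0}$, that is, $Z^\circ_\Gamma(M)$. This locus is smooth of the expected dimension
$$\dim B-\#\{q\}+\chi(\mathcal O_{C_0})=d+\kappa.$$
So every coefficient is $m_\Gamma$.

Finally, $\mathcal O(\Delta_T)=\mathcal O(\alpha_T-\psi_T)$ is the tautological line bundle of $\mathbb P(E_\Gamma(-\psi))$. By the projective bundle formula, the contribution of $\Gamma$ to (4) is
$$m_\Gamma\Big\{\frac{c(F_T(-\psi))}{c(E_\Gamma(-\psi))}\Big\}_\kappa\cap[Z_\Gamma(M)].$$
Since $F_T-E_\Gamma=-\mathbf R\pi_*M_+$ has rank $\kappa$, this is the stated term. It vanishes if $\kappa<0$. ∎

## 5. Summing over roots

Let $G$ be an oriented graph with first Betti number $h^1(G)$. For a function $w$ on its edges, let $(\partial w)_v$ be the sum over the edges leaving $v$ minus the sum over those entering $v$.

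**Lemma 6** (Pixton). *Let $b$ be an integer function on the vertices and $P$ a polynomial. For $r>r_0(G,b)$, the sum*
$$\Sigma=\sum_{0\le w_e<r,\ \ \partial w\equiv b\ (\mathrm{mod}\ r)}P(w,r)$$
*over integer vectors $w$ is a polynomial in $r$ divisible by $r^{h^1(G)}$.*

*Proof.* If $G$ is a forest, then for large $r$ the sum is empty or has one term. In that term each $w_e$ is a constant or $r$ plus a constant.

Otherwise choose a simple cycle. We may assume it is oriented, since reversing $e$ and replacing $w_e$ by $r-1-w_e$ only changes $b$ and $P$. Let $\gamma$ be its indicator vector. Choose a polynomial $Q$ in $(w,r)$ with $Q(w+\gamma)-Q(w)=P(w)$.

Let $w'$ be the reduction of $w+\gamma$ modulo $r$. The map $w\mapsto w'$ permutes the terms, so $\Sigma=\sum_w\big(Q(w+\gamma)-Q(w')\big)$. We obtain $w'$ from $w+\gamma$ by subtracting $r$ at the edges of the cycle with $w_e=r-1$. Write $\nabla_eQ=Q|_{w_e\to w_e-r}-Q$. Then
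$$\Sigma=-\sum_{\emptyset\ne K\subset\text{cycle}}\ \ \sum_{w:\ w|_K=r-1}\Big(\prod_{e\in K}\nabla_e\Big)Q\,(w+\gamma).$$
Each $\nabla_e$ contributes a factor $r$. So the inner sum is $r^{|K|}$ times a sum of the original kind for $G\setminus K$. Since $|K|+h^1(G\setminus K)\ge h^1(G)$, induction on the number of edges finishes the proof. ∎

**Proposition 7.** *Take a versal family of curves with $\nu$ connected components and $\kappa=-\chi(\mathcal O_C)$, with $L$ of degree $0$ on each connected component. For large $r$, the class $\epsilon_*c_i(-\mathbf R\pi_*M)$ is a Laurent polynomial in $r$ with exponents between $2\kappa+\nu-2i$ and $2\kappa+\nu$.*

*Proof.* Grothendieck–Riemann–Roch for twisted curves ([Ch, Ts]; see [CH] for the Picard stack) gives, for $j\ge1$,
$$\mathrm{ch}_j(\mathbf R\pi_*M)=\pi_*\big\{e^{c_1(L)/r}\,\mathrm{td}(\omega_\pi^\vee)\big\}_{j+1}+\iota_*\big(\tilde\ell\,\mathrm{Ber}_{j+1}(x)\,\Psi_j\big).$$
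Here $\iota$ forgets a chosen branch of a node of $\tilde C$, the node has index $\tilde\ell$, and $x\in[0,1)$ is the age of $M$ on that branch. Further, $\mathrm{Ber}_{j+1}$ is the Bernoulli polynomial, and $\Psi_j$ is a universal polynomial in the two cotangent classes $\psi',\psi''$ of the coarse curve. The other branch contributes $\mathrm{Ber}_{j+1}(1-x)$, even when $x=0$. In the variables $x$ and $1/r$, the formula has degree at most $j+1\le2j$.

Expand $c_i$ in Chern characters and multiply out. A repeated node contributes its normal class $-(\psi'+\psi'')/\tilde\ell$, so one factor $\tilde\ell_e=\ell_e\rho_e$ remains for each distinct node $e$. Thus $c_i$ is a finite sum of pushforwards from boundary strata of classes
$$\Big(\prod_e\rho_e\Big)\,Q\big((x_e),1/r\big)\cdot\epsilon^*\xi,\qquad\deg Q\le2i.$$
Here $\xi$ is a class on a boundary stratum of $B$, with dual graph $G$ say. Neither $Q$ nor $\xi$ depends on $r$.

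We count roots over a general point of that stratum. If $L$ has ages $y_e\in[0,1)$, then $x_e=(y_e+w_e)/r$ with $0\le w_e<r$. Roots with these ages exist exactly when $\partial w\equiv b\pmod r$, where $b_v=\deg L|_{C_v}-(\partial y)_v$. They then form a torsor under the $r$-torsion of the Jacobian of the coarse curve, which has order $r^{2(\kappa+\nu)-h^1(G)}$. We divide by $r^\nu$ for automorphisms of $M$, and by $\prod\rho_e$ for those of $\tilde C$. So the class above pushes forward to $\xi$ times
$$r^{2\kappa+\nu-h^1(G)}\sum_wQ\big((y+w)/r,\,1/r\big).$$
Since $r^{2i}Q$ is a polynomial in $(w,r)$, Lemma 6 gives a Laurent polynomial with the stated lower bound. The sum has at most $r^{h^1(G)}$ terms, uniformly bounded, which gives the upper bound. ∎

## 6. Proof of Theorem 2

**With sections.** First suppose that there are sections $a_1,\dots,a_N$ as in §4. For $r>\|L\|$, Proposition 5 applies to $(\tilde C,M)$ over $B_r$. The class $[Z(M)]$ pushes forward to $[Z(L)]$.

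A section $t$ is bipartite exactly when $t^r$ is. We group the bipartite loci of $M$ by the type $\Gamma$ of $t^r$. Passing from $L$ to $M$ replaces $\ell_q$ by $\ell_q\rho_q$ and $k_q$ by $k_q/r$, so it multiplies $m_\Gamma$ by $\prod_q\rho_q/r$. Taking $r$-th powers defines a proper map
$$Z_\Gamma(M)\longrightarrow\{r\text{-th roots of }(C_+,L_+)\text{ over }Z_\Gamma(L)\},$$
under which $\psi$ pulls back to $r\psi$.

This map has degree $\prod_qr/\rho_q$. Indeed, on $C_0$ the root with its section is unique. At each node there are $r$ ways to glue it to the given root on $C_+$, and $\rho_q$ automorphisms of $\tilde C$. The two products cancel, so
$$\boxed{\ \Theta_r=[Z(L)]+\sum_\Gamma m_\Gamma\sum_{i=0}^\kappa\Big(-\frac\psi r\Big)^{\kappa-i}\epsilon_*c_i(-\mathbf R\pi_*M_+)\cap[Z_\Gamma(L)].\ }$$
Here $\Gamma$, $m_\Gamma$, $\psi$ and $Z_\Gamma(L)$ do not depend on $r$.

The class $\epsilon_*c_i$ is pulled back from a versal family of curves $(C_+,(a_i)_{i\in T},L_+)$. By Proposition 7, each summand is a Laurent polynomial with exponents between $\kappa+\nu-i$ and $\kappa+\nu+i$. We have $0\le i\le\kappa$ and $\nu\ge1$. Also $\kappa+\nu\le g$, since this is the sum of the genera of the components of $C_+$. So all exponents lie in $[1,2g-1]$, as required.

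A fibre has at most $N$ components and $N+g-1$ nodes. Hence the pairs $(G,b)$ to which we applied Lemma 6 lie in a finite set depending only on $g$, $N$ and $\|L\|$. This bounds $r_0$.

**In general.** We create sections from $H$. Pull the family back along $C\to B$. Where the tautological point is a node, the total space has the chart $xy=x'y'$. Blowing up $(x,x')$ there inserts a rational bridge, and the tautological point becomes a section through its smooth locus. Do this $N=\deg H$ times, allowing sections to coincide.

In the resulting base, let $B'$ be the closure of the locus where $C$ is smooth and $\sum a_i=H$. Then $p:B'\to B$ is proper of degree $N!$. Over $B'$ we have a curve $\hat C\to C$ in which every component carries a section. This holds for the bridges by construction. It holds for the other components because they contain smooth points of $H$. So $(\hat C,a_i,L)$ is pulled back along a map $\jmath:B'\to U$ from a versal family with sections and the same $\|L\|$.

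Over $B'$, the curves $\hat C$ and $C$ have the same $W(L)$. They also have the same $\Theta_r$. Indeed, a root on $\hat C$ has degree $0$ on the bridges, so by stabilization of twisted maps [AV, §9] it is pulled back from a root on $C$. This preserves $\mathbf R\pi_*M$. The resulting map between the stacks of roots is proper and birational, since both are flat over $B'$ and they agree over smooth curves.

The construction of $\Theta_r$ commutes with proper pushforward and Gysin pullback on the base. Since $U$ is smooth, we get
$$N!\,\Theta_r(B)=p_*\,\jmath^!\,\Theta_r(U).$$
This proves polynomiality, with the stated degree and threshold.

It remains to find the constant term. At each point of $Z(L)$ over $U$, the bundle $L$ is trivial on the smooth locus of the curve: approach the point along an arc in $Z^\circ(L)$, and rescale $s$ on each component. Since $C^{\rm sm}\subset\hat C^{\rm sm}$, the constant term of $\Theta_r(B)$ is supported where $L|_{C^{\rm sm}}$ is trivial. It restricts to the fundamental class of $Z^\circ(L)$, because every $\Theta_r$ does. By Lemma 4(b) it is $[Z(L)]$. ∎
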